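\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Lean}{\mathrm{I}}

\begin{document}
\title[Generic IRS in free groups: short proofs]
{Generic IRS in free groups, after Eisenmann and Glasner: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a countable, probability measure preserving equivalence relation. The point stabilizers of a homomorphism from the free group $\F_r$ to the full group $[E]$ form an invariant random subgroup. Eisenmann and Glasner described this subgroup for a Baire generic homomorphism, and we give short proofs of their theorems. For finite $r$ the subgroup has finite index almost surely exactly when $E$ is hyperfinite; our proof needs no structure theory of hyperfinite relations. In the lean aperiodic model the subgroup is co-amenable, core free and co-highly transitive; we read all three properties off a single perturbation. That perturbation works for every aperiodic $E$, so it also gives high transitivity in the general case, which they left open.
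\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group. An \emph{invariant random subgroup}, or IRS, is a random subgroup of $\Gamma$ whose law is unchanged by conjugation. The basic example is the stabilizer $\Gamma_x$ of a random point in a probability measure preserving action. Bowen \cite{Bow15} showed that free groups have a great many IRS, and one of his tools was the Baire category theorem.

\subsection{Bowen's model}
Fix a standard Borel probability space $(X,\mu)$ and a $\mu$-preserving Borel equivalence relation $E$ on $X$ with countable classes. Its \emph{full group} $[E]$ consists of the Borel bijections $t$ of $X$ with $tx\,E\,x$ for all $x$, taken modulo null sets. It is Polish for the metric $d_u(t,t')=\mu\{x \mid tx\ne t'x\}$ \cite[Proposition 3.2]{Kec10}.

Let $\F_r=\langle s_1,s_2,\ldots\rangle$ be free of rank $2\le r\le\infty$. The product topology on $\Hom(\F_r,[E])=[E]^r$ is Polish, and is induced by
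\[
d(\alpha,\beta)=\sup_i \tfrac1i\, d_u\big(\alpha(s_i),\beta(s_i)\big).
\]
Each $\alpha$ gives an IRS, the stabilizer $\alpha(\F_r)_x<\F_r$ of a $\mu$-random point. A property is \emph{generic} if it holds on a dense $G_\delta$ set of $\alpha$.

\subsection{Main results}
An equivalence relation is \emph{finite} if its classes are finite, and \emph{aperiodic} if its classes are infinite. It is \emph{hyperfinite} if it is an increasing union of finite Borel equivalence relations. All three notions are understood modulo null sets. Put
\[
\Fin(r)=\{\alpha \mid [\F_r:\alpha(\F_r)_x]<\infty \text{ almost surely}\}.
\]
Thus $\alpha\in\Fin(r)$ when almost all of its orbits are finite. The first theorem is \cite[Theorem 1.6]{EG16}.

\begin{theorem}\label{thm:periodic}
\leavevmode
\begin{enumerate}
\item Let $r=\infty$. For a generic $\alpha$, the orbits of $\alpha(\F_\infty)$ are almost surely the $E$-classes. In particular, if $E$ is aperiodic the IRS has infinite index almost surely.
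\item Let $2\le r<\infty$. If $E$ is hyperfinite then $\Fin(r)$ is a dense $G_\delta$, and otherwise it is nowhere dense. So for a generic $\alpha$, the IRS has finite index almost surely if and only if $E$ is hyperfinite.
\end{enumerate}
\end{theorem}

To obtain subgroups of infinite index, Eisenmann and Glasner restrict the first generator.

\begin{definition}
For aperiodic $E$, the \emph{lean aperiodic model} is the space $\Lean$ of those $\alpha\in\Hom(\F_r,[E])$ for which almost every orbit of $\alpha(s_1)$ is infinite.
\end{definition}

\begin{definition}
A subgroup $\Delta<\Gamma$ is
\begin{itemize}
\item \emph{co-amenable} if there are finite nonempty sets $\Phi_n\subset\Gamma/\Delta$ with $|\gamma\Phi_n\triangle\Phi_n|/|\Phi_n|\to0$ for all $\gamma\in\Gamma$;
\item \emph{co-highly transitive} if the image of $\Gamma$ in $\Sym(\Gamma/\Delta)$ is dense for pointwise convergence, that is, $k$-transitive for all $k$;
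\item \emph{core free} if $\Gamma$ acts faithfully on $\Gamma/\Delta$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:lean}
Let $E$ be aperiodic and $2\le r\le\infty$. For a generic $\alpha\in\Lean$, the IRS $\alpha(\F_r)_x$ is almost surely co-amenable, co-highly transitive and core free.
\end{theorem}

This contains Theorems 1.10, 1.16 and 1.17 of \cite{EG16}. These give co-amenability and core freeness for ergodic $E$, and high transitivity for the ergodic hyperfinite relation; the authors remark that ergodicity is not needed for core freeness. Le Ma\^itre \cite{LM16} extended high transitivity to relations of cost one, by showing that a generic $\alpha\in\Lean$ then has dense image. The case of a general $E$ is left open in \cite{EG16}, and we have not found it in the literature. For ergodic $E$ of cost less than $r$, explicit actions that generate $E$ and have all three properties are built in \cite{LM18}. Glasner, Hartnick and Lederle \cite{GHL25} prove that the three properties are generic for ergodic hyperfinite non-singular relations, when the first generator is a fixed generator of the relation. Dense subgroups of $[E]$ play no part in the present note.

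The proof of Theorem \ref{thm:periodic} in \cite{EG16} has three ingredients: a uniform limit of actions with finite orbits is hyperfinite, a hyperfinite relation is generated by one transformation, and an increasing union of hyperfinite relations is hyperfinite. We keep the idea of adding one transformation at a time, but run the induction on \emph{finite} relations, which are trivially generated by one transformation. None of the three ingredients is then needed. The Borel--Cantelli argument that ends the proof is standard; compare \cite[Theorem 6.11]{KM04}. Part (1) and the easy direction of (2) follow \cite{EG16}.

For the lean model, \cite{EG16} uses three separate perturbations. They rest on the genericity of ergodic elements, the density of aperiodic conjugacy classes in $[E]$, and Rokhlin's lemma. We replace all of this by Proposition \ref{prop:main}, from which each property follows by looking at one orbit. Planting a finite configuration on a set of small measure is an idea of \cite{Kai97} and \cite{EG16}; see also \cite[Lemma 15]{KLM15}. The difference here is that we plant configurations in several $\alpha(s_1)$-orbits simultaneously. For this we color a fine partition at random, a device borrowed from Ab\'ert and Weiss \cite{AW13}.

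\section{Basic lemmata and definitions}

We identify $X$ with a Borel subset of $[0,1]$. The $E$-saturation of a null set is null, and we discard such sets freely. Besides basic measure theory and Baire's theorem we use two standard facts.
\begin{itemize}
\item The Feldman--Moore theorem \cite[Theorem 1.3]{KM04}: a Borel equivalence relation with countable classes is the orbit relation of a countable group of Borel bijections. We fix such a group $G$ for $E$.
\item The marker lemma \cite[Lemma 6.7]{KM04}: if all classes are infinite, there is a decreasing sequence of Borel sets, each meeting every class, with empty intersection.
\end{itemize}

\begin{definition}
Let $P(\alpha,x)$ be a property that is measurable in $x$. We call it \emph{local} if, whenever $P(\alpha,x)$ holds, there are finitely many pairs $(i,y)$ with $y\,E\,x$ such that $P(\beta,x)$ holds for every $\beta$ satisfying $\beta(s_i)y=\alpha(s_i)y$ for these pairs. We write $m_P(\alpha)=\mu\{x\mid P(\alpha,x)\}$.
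\end{definition}

For example, ``$\alpha(w)gx=hx$'' is local for $w\in\F_r$ and $g,h\in[E]$. Finite conjunctions and countable disjunctions of local properties are local. For $r<\infty$, so is ``the orbit $\alpha(\F_r)x$ is finite''.

\begin{lemma}\label{lem:local}
If $P$ is local then $m_P$ is lower semicontinuous. Consequently, let $H\subset\Hom(\F_r,[E])$ be closed, and suppose that $\{m_P>1-\epsilon\}\cap H$ is dense in $H$ for every $\epsilon>0$. Then $\{m_P=1\}\cap H$ is a dense $G_\delta$ in $H$.
\end{lemma}

\begin{proof}
It is enough to show $\liminf m_P(\alpha_n)\ge m_P(\alpha)$ when $\sum_n d(\alpha_n,\alpha)<\infty$. By Borel--Cantelli, for almost every $x$, every $y\,E\,x$ and every $i$, we have $\alpha_n(s_i)y=\alpha(s_i)y$ for large $n$. For such $x$, $P(\alpha,x)$ implies $P(\alpha_n,x)$ for large $n$, and Fatou's lemma applies. The second assertion is Baire's theorem.
\end{proof}

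Taking for $P$ the property ``$\alpha(s_1)^a x=x$ for some $a\ge1$'' shows that $\Lean=\{m_P\le 0\}$ is closed.

\begin{lemma}\label{lem:surgery}
Let $t\in[E]$, and let $u$ be a Borel bijection of a Borel set $A$ with $uy\,E\,y$ for all $y\in A$. Then $u$ extends to some $t'\in[E]$ with $d_u(t,t')\le2\mu(A)$.
\end{lemma}

\begin{proof}
On $X\setminus A$ let $t'$ be the first return map of $t$, which is a bijection of $X\setminus A$ by Poincar\'e recurrence. It agrees with $t$ outside $A\cup t^{-1}A$.
\end{proof}

\section{Periodicity vs.\ hyperfiniteness}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
(1) For $g\in G$ the property ``$gx\in\alpha(\F_\infty)x$'' is local. It holds at every $x$ if $\alpha(s_i)=g$ for some $i$. Such $\alpha$ are dense, because a basic open set restricts only finitely many generators. Apply Lemma \ref{lem:local} and intersect over $g\in G$.

(2) Suppose that $E$ is the increasing union of finite relations $F_n$, and let $\alpha$ be given. Restricted to $\{x\mid\alpha(s_i)x\,F_n\,x\}$, the map $\alpha(s_i)$ is a partial injection of each $F_n$-class. Complete it to a permutation $\alpha_n(s_i)$ of that class by matching the leftover points in increasing order. Then $\alpha_n\in\Fin(r)$ and $\alpha_n\to\alpha$. By Lemma \ref{lem:local}, $\Fin(r)$ is a dense $G_\delta$.

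Conversely, suppose that $\Fin(r)$ is dense in some open ball, with center $\alpha_0$ and radius $\delta$. We show that $E$ is hyperfinite. By the marker lemma, there is a Borel set $A$ that meets every infinite class and has $2\mu(A)<\delta$. (If $\Fin(r)$ is dense everywhere one may simply take $A=X$ and omit the last paragraph.)

\smallskip\noindent\emph{Claim. For every finite relation $F\subset E|_A$, every $g\in[E|_A]$ and every $\epsilon>0$, there is a finite relation $F'\subset E|_A$ such that}
\begin{equation}\label{eq:step}
[x]_F\cup\{gx\}\subset[x]_{F'}
\end{equation}
\emph{for all $x\in A$ outside a set of measure less than $\epsilon$.}

\smallskip
Let $T$ permute each $F$-class cyclically, following the order of $[0,1]$. By Lemma \ref{lem:surgery} the ball contains an $\alpha$ with $\alpha(s_1)=T$ and $\alpha(s_2)=g$ on $A$. The property
\[
x\notin A\quad\text{or}\quad [x]_F\cup\{gx\}\subset\beta(\F_r)x
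\]
is local, and it holds everywhere for $\beta=\alpha$. By Lemma \ref{lem:local} it holds outside a set of measure less than $\epsilon$ for every $\beta$ near $\alpha$. One such $\beta$ lies in $\Fin(r)$. Its orbit relation, restricted to $A$, is the required $F'$.

\smallskip
Now let $g_1,g_2,\ldots$ list a countable group that generates $E|_A$, with every element appearing infinitely often. Let $F_1$ be equality on $A$, and obtain $F_{n+1}$ by applying the claim to $F_n$, $g_n$ and $2^{-n}$. By Borel--Cantelli, almost every $x\in A$ satisfies
\[
[x]_{F_n}\cup\{g_nx\}\subset[x]_{F_{n+1}}\qquad\text{for all large } n.
\]
Hence each $y\in A$ with $y\,E\,x$ belongs to $[x]_{F_n}$ for all large $n$. So the finite relations $R_n=\bigcap_{k\ge n}F_k$ increase to $E|_A$.

Finally, enumerate $G$, and for $x$ in an infinite class let $f(x)$ be the first point $gx$ that lies in $A$. Invariance of $\mu$ gives $\int|f^{-1}(y)|\,d\mu(y)\le1$, so almost all fibers of $f$ are finite. The relations ``$f(x)\,R_n\,f(y)$'' are therefore finite, and they increase to $E$ on the union of the infinite classes. On the rest of $X$ the relation $E$ is already finite.
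\end{proof}

\section{Prescribing the generators}

From now on $E$ is aperiodic, and for $\alpha\in\Lean$ we write $\sigma=\alpha(s_1)$.

\begin{proposition}\label{prop:main}
For a generic $\alpha\in\Lean$, almost every $x$ has the following property. Let $K\subset[x]_E$ be finite, let $2\le\ell\le r$ be an integer, and let $\pi_2,\ldots,\pi_\ell$ be permutations of $K$ that keep every point in its own $\sigma$-orbit. Then there is a $k$ such that
\[
\sigma^{-k}\alpha(s_i)\,\sigma^{k}=\pi_i\quad\text{on } K,\qquad 2\le i\le\ell .
\]
\end{proposition}

\begin{proof}
Enlarging $K$ and extending the $\pi_i$ by the identity, we may assume that
\[
K=\{\sigma^ag_jx\mid 0\le a<n,\ 1\le j\le m\},\qquad
\pi_i(\sigma^ag_jx)=\sigma^{p_{ij}(a)}g_jx .
\]
Here $g_j\in G$, the points $g_jx$ lie in distinct $\sigma$-orbits, and the $p_{ij}$ are permutations of $\{0,\ldots,n-1\}$. There are only countably many choices of $\ell,m,n,(g_j),(p_{ij})$, so we fix one. Say that a point $y$ has \emph{type $j$} for $\alpha$ if
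\begin{equation}\label{eq:type}
\alpha(s_i)\,\sigma^ay=\sigma^{p_{ij}(a)}y\qquad(0\le a<n,\ 2\le i\le\ell).
\end{equation}
Let $P(\alpha,x)$ be the property:
\begin{quote}
either two of $g_1x,\ldots,g_mx$ lie in the same $\sigma$-orbit, or there is a $k$ such that $\sigma^kg_jx$ has type $j$ for every $j$.
\end{quote}
We must show that $m_P=1$ generically in $\Lean$. Since $P$ is local, by Lemma \ref{lem:local} it suffices to find, given $\alpha\in\Lean$ and $\epsilon>0$, some $\beta\in\Lean$ with
\begin{equation}\label{eq:goal}
d(\alpha,\beta)+\big(1-m_P(\beta)\big)<\epsilon .
\end{equation}

Fix an integer $M>m$ with $2mn/M<\epsilon$. Cut $[0,1]$ into $N$ equal intervals, and give each interval an independent, uniformly random color from $\{0,\ldots,M-1\}$. For $1\le j\le m$, call $y$ \emph{$j$-marked} if the colors of $y,\sigma y,\ldots,\sigma^{n-1}y$ are $j,0,\ldots,0$. The blocks $\{y,\ldots,\sigma^{n-1}y\}$ of marked points are pairwise disjoint, since only the first point of a block has a nonzero color. Let $A$ be their union. Each point has a color in $\{1,\ldots,m\}$ with probability $m/M$, so $\mathbb E\,\mu(A)\le mn/M$.

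For $2\le i\le\ell$, the rule $\sigma^ay\mapsto\sigma^{p_{ij}(a)}y$, where $y$ is $j$-marked and $0\le a<n$, is a bijection of $A$. Use Lemma \ref{lem:surgery}, with $t=\alpha(s_i)$, to extend it to $\beta(s_i)$. Leave the other generators unchanged, including $\beta(s_1)=\sigma$. Then $\beta\in\Lean$, every $j$-marked point has type $j$ for $\beta$, and
\[
\mathbb E\,d(\alpha,\beta)\le 2mn/M<\epsilon .
\]

Fix an $x$ for which the points $g_jx$ lie in distinct infinite $\sigma$-orbits, and fix $L\ge1$. The points $\sigma^ag_jx$, with $0\le a<Ln$ and $1\le j\le m$, are distinct. For large $N$ they lie in different intervals, and so have independent colors. The $L$ events
\[
\text{``$\sigma^kg_jx$ is $j$-marked for every $j$''},\qquad k=0,n,\ldots,(L-1)n,
\]
are then independent, each of probability $M^{-mn}$. Hence $P(\beta,x)$ fails with probability at most $(1-M^{-mn})^L$. As $L$ is arbitrary, this probability tends to $0$ as $N\to\infty$. For almost every other $x$, the first alternative in $P(\beta,x)$ holds. By Fubini and dominated convergence, $\mathbb E\,(1-m_P(\beta))\to0$. So for large $N$ the left side of \eqref{eq:goal} has expectation less than $\epsilon$, and some coloring satisfies \eqref{eq:goal}.
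\end{proof}

The next three sections prove Theorem \ref{thm:lean}. In them we fix $\alpha$ and $x$ as in Proposition \ref{prop:main}, with the $\sigma$-orbit of $x$ infinite. We identify the coset space $\F_r/\alpha(\F_r)_x$ with the orbit $\Omega=\alpha(\F_r)x$.

\section{Amenability}

For $n\ge2$ apply Proposition \ref{prop:main} with $K=\{x,\sigma x,\ldots,\sigma^{n-1}x\}$, $\ell=\min(n,r)$ and all $\pi_i$ trivial. The set $\Phi_n=\sigma^kK$ has $n$ points, it is fixed pointwise by $\alpha(s_2),\ldots,\alpha(s_\ell)$, and $|\sigma\Phi_n\triangle\Phi_n|=2$. So the F{\o}lner condition holds for every generator, and hence for every element of $\F_r$. \qed

\section{Higher transitivity}

Let $\Lambda$ be the closure of the image of $\F_r$ in $\Sym(\Omega)$. If $y\ne z$ lie in one $\sigma$-orbit in $\Omega$, Proposition \ref{prop:main} gives an element of $\F_r$ that agrees with the transposition $(y\ z)$ on any prescribed finite set. Thus $(y\ z)\in\Lambda$.

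We conclude as in Jordan's classical theorem on groups containing a transposition. Write $y\sim z$ if $y=z$ or $(y\ z)\in\Lambda$. This is an $\F_r$-invariant equivalence relation on $\Omega$, and the class $C$ of $x$ contains the $\sigma$-orbit of $x$. Every generator sends some point of $C$ into $C$. Indeed $\sigma x\in C$, and for $i\ge2$ the proposition with $K=\{x\}$ shows that $\alpha(s_i)$ fixes some $\sigma^kx$. As the generators permute the classes, they all preserve $C$, so $C=\Omega$. Hence $\Lambda$ contains every transposition, and $\Lambda=\Sym(\Omega)$. \qed

\section{Core free}

Let $e\ne w\in\langle s_1,\ldots,s_\ell\rangle$ with $\ell\ge2$, and let $B$ be the set of terminal segments of the reduced word $w$, including $e$ and $w$. Choose representatives $v_1,\ldots,v_q$ of the cosets $\langle s_1\rangle v$ that meet $B$. For a large integer $D$, the formula $\phi(s_1^av_b)=\sigma^{a+bD}x$ defines an injection of $B$ into the $\sigma$-orbit of $x$. It satisfies $\sigma\phi(v)=\phi(s_1v)$ whenever $v,s_1v\in B$.

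For $2\le i\le\ell$, extend the partial injection $\phi(v)\mapsto\phi(s_iv)$ to a permutation $\pi_i$ of $K=\phi(B)$. Take $k$ from Proposition \ref{prop:main} and put $\psi=\sigma^k\phi$. Then
\[
\alpha(s_i)\psi(v)=\psi(s_iv)\qquad\text{whenever } v,s_iv\in B\text{ and }1\le i\le\ell .
\]
Reading $w$ from right to left gives $\alpha(w)\psi(e)=\psi(w)\ne\psi(e)$. So the action on $\Omega$ is faithful, and the proof of Theorem \ref{thm:lean} is complete. \qed

\end{document}
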